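\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Large gaps in dilates of dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $C$ there is a $c>0$ such that each $A\subset\F_p$ with
$p\exp(-(\log\log p)^c)\le |A|\le cp$ has a dilate with a gap of length at
least $Cp/|A|$. More generally, if $k$ is large and at most
$\exp((\log\log N)^c)$, then a subset of $[N]$ of density $\alpha\le 1/2$
meets some $k$-term progression in at most
$\max(0,\alpha k-C\sqrt{\alpha k})$ points.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a nonempty $A\subset\F_p$, write $g(A)$ for the greatest
number of consecutive residues that all lie outside $A$, and put
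$$L(A):=\frac{|A|}{p}\max_{d\in\F_p^\times} g(d\cdot A),\qquad
d\cdot A:=\{da:a\in A\}.$$
Shakan \cite{Sh} proved that $L(A)\ge 2(1-|A|/p)$ whenever $|A|>1$. Green
\cite{Gr} asks whether $2$ can be replaced by an arbitrary constant $C$, in
particular when $|A|\sim\sqrt p$.

As noted in \cite{Sh}, two extreme cases follow from classical results.
Dirichlet's principle handles $|A|\le\frac1{100}\log p$, and Szemer\'edi's
theorem \cite{Sz} handles sets of fixed density less than $1$. The second
argument looks for a progression of length about $Cp/|A|$ in the complement
of $A$, so it deteriorates very quickly as the density falls. With Gowers's
explicit bound \cite{Go1} it works only for
$|A|\gg_C p/\log\log\log\log\log p$. We obtain a much wider range.

\begin{thm}\label{main}
For every $C\ge1$ there is a $c>0$ such that the following holds. If $p\ge3$
is prime and $A\subset\F_p$ satisfies
$$p\exp\big(-(\log\log p)^c\big)\le|A|\le cp,$$
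then $L(A)\ge C$.
\end{thm}

We do not settle the case $|A|\sim\sqrt p$, and we explain at the end of
Section~\ref{s2} why our method cannot reach it.

Theorem~\ref{main} is a consequence of a result on irregularities of
distribution in $[N]=\{1,\dots,N\}$. All progressions below have positive
common difference.

\begin{thm}\label{irr}
For every $C\ge1$ there is a $K\ge1$ such that the following holds. Let
$k\ge K$ and
$$N\ge\exp\exp\big((\log k)^K\big)$$
be integers, and let $A\subset[N]$ have size $\alpha N$ with $\alpha\le1/2$.
Then some $k$-term arithmetic progression $P\subset[N]$ satisfies
$$|A\cap P|\le\max\big(0,\ \alpha k-C\sqrt{\alpha k}\big).$$
\end{thm}

Both ends of the range of $\alpha$ are of interest. Let $r_k(N)$ be the size
of the largest subset of $[N]$ with no $k$-term progression. Taking
$\alpha\le C^2/k$, we see that for $k$ and $N$ as above
$$N-r_k(N)\ge C^2N/k.$$
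The left side is the least size of a set meeting every $k$-term progression
in $[N]$, and it is trivially at least $\lfloor N/k\rfloor$. Brown and
Freedman \cite{BF} showed that it is $O_\varepsilon(N/k)$ for
$k=N^\varepsilon$. Truss \cite{Tr} and Korsky \cite{Ko} studied
$k=\sqrt N$, and Fox and Hunter \cite{FH} constructed sparse hitting sets
for much larger $N$. The recent bounds on $r_k(N)$ in \cite{LSS2,Op} are
stated for fixed $k$, so they do not apply here.

At the other end, take $A$ to be the smaller class of a $\pm1$ colouring of
$[N]$. Then some $k$-term progression has sum at least $C\sqrt k$ in
absolute value. Finding such progressions is a problem of Erd\H os (see
\cite{EG}). A second moment argument in the spirit of Roth \cite{Ro} gives
the order $\sqrt k$, but not a large constant.

We also give an upper bound just beyond the reach of Dirichlet's principle.
There the union bound for a random set gives $L(A)\ll\log p$, and this turns
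out not to be optimal.

\begin{thm}\label{small}
Let $p$ and $q$ be primes with $q^q\le p$. There is an $A\subset\F_p$ with
$|A|\le 4q\log p/\log q$ such that $g(d\cdot A)\le12p/q$ for all
$d\in\F_p^\times$. In particular, $L(A)\le48\log p/\log q$.
\end{thm}

The idea behind Theorem~\ref{irr} is that a deviation of $C$ standard
deviations can be detected by a number of moments depending only on $C$. So
although $k$ grows, we need only one Gowers norm, of fixed order. We pass to
a progression on which the density of $A$ is nearly minimal, and show that
there almost all of $A$ is accounted for by a Gowers-uniform weight
$h\le1_A$.

The deep inputs are two theorems of Leng, Sah and Sawhney \cite{LSS1,LSS2}.
Making many structured functions nearly constant at once is the strategy of
Heath-Brown and Szemer\'edi, as developed in \cite{GT,LSS2}. Our use of
duality follows the proofs of the dense model theorem by Gowers \cite{Go2}
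and by Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. The set in
Theorem~\ref{small} imitates the union of the coordinate axes in $\F_q^n$,
which is extremal in Jamison's theorem \cite{Ja}.

\section{Proof of Theorems~\ref{main} and~\ref{irr}}\label{s2}

For real functions on $[M]$ we write
$\langle u,v\rangle=\E_{n\in[M]}u(n)v(n)$ and
$\|u\|_2=\langle u,u\rangle^{1/2}$. As usual,
$$\|u\|_{U^s[M]}:=\|u\|_{U^s(\Z/M'\Z)}\big/\|1_{[M]}\|_{U^s(\Z/M'\Z)},$$
where $M'\ge2^sM$ is arbitrary and $u$ is extended by zero.

Let $W\ge2$. By a \emph{nilsequence of degree $s$ and size $W$} we mean a
function $n\mapsto F(\pi(n)\Gamma)$. Here $G/\Gamma$ is a filtered
nilmanifold of degree $s$, dimension at most $W$ and complexity at most
$e^W$, the sequence $\pi$ is polynomial, and $F:G/\Gamma\to[-1,1]$ has
Lipschitz constant at most $1$. These terms are defined in \cite{LSS1}, but
we use them only through facts (I) and (II) below. In both, $s\ge1$ and
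$B=B(s)\ge1$ is a sufficiently large constant.

\begin{itemize}
\item[(I)] \cite[Theorem 1.2]{LSS1} Let $0<\eta\le e^{-2}$ and
$W=(\log(1/\eta))^B$. If $u:[M]\to[-1,1]$ has $\|u\|_{U^{s+1}[M]}\ge\eta$,
then $\langle u,\phi\rangle\ge e^{-W}$ for some nilsequence $\phi$ of degree
$s$ and size $W$.

\item[(II)] \cite[Lemma 2.1]{LSS2} Given $R$ nilsequences of degree $s$ and
size $W$, put $\beta=(RW)^{-B}$. Then $[M]$ can be partitioned into at most
$2M^{1-\beta}$ progressions, on each of which every one of the nilsequences
varies by at most $\exp(W^B)M^{-\beta}$.
\end{itemize}

The real form (I) follows from the complex one by taking a real or imaginary
part, choosing a sign and rescaling. We also need the generalised von
Neumann inequality; see for instance \cite[Section 2]{GW}.

\begin{itemize}
\item[(III)] Let $M'$ be prime, and let $\psi_1,\dots,\psi_t$, with $t\ge3$,
be pairwise linearly independent linear forms in two variables over
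$\Z/M'\Z$. If $f_1,\dots,f_t:\Z/M'\Z\to[-1,1]$, then
$$\Big|\E_{x,d}\prod_{i=1}^t f_i(\psi_i(x,d))\Big|
\le\min_i\|f_i\|_{U^{t-1}(\Z/M'\Z)}.$$
\end{itemize}

Finally, recall that $|\E f|\le\|f\|_{U^s}\le\|f\|_{U^{s+1}}$ on $\Z/M'\Z$.

Our first lemma says that a set which is sparse on no long progression
supports a uniform weight. No upper bound on its density is assumed.

\begin{lem}\label{minorant}
For every $s\ge1$ there is a $K_0\ge1$ such that the following holds. Let
$$0<\eta\le e^{-2},\qquad T=\exp\big((\log(1/\eta))^{K_0}\big),\qquad
M\ge\exp(T^2).$$
Let $0\le\delta\le1$, and suppose $A\subset[M]$ satisfies
$|A\cap P|\ge\delta|P|$ for every progression $P\subset[M]$ of length at
least $M^{1/T}$. Then there is a function $h$ on $[M]$ with
$$0\le h\le1_A,\qquad\|h-\delta\|_{U^{s+1}[M]}<\eta.$$
\end{lem}

\begin{proof}
If $\delta=0$ we take $h=0$, so let $\delta>0$. Put
$$W=(\log(1/\eta))^B,\quad\tau=e^{-W},\quad R=\lceil100\tau^{-2}\rceil,
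\quad\beta=(RW)^{-B}.$$
Since $\log(1/\eta)\ge2$, we can choose $K_0$, depending only on $s$, so that
$$T\ge\max\big(2/\beta,\ \exp(W^B),\ 12/\tau\big).$$
Then
\begin{equation}\label{long}
M^{\beta/2}\ge M^{1/T}\ge e^T\ge T^2.
\end{equation}

Let $\mathcal H=\{h:0\le h\le1_A\}$, and let $\mathcal C$ be the closed
convex hull of the nilsequences of degree $s$ and size $W$, restricted to
$[M]$. Both are compact convex subsets of $\mathbb R^M$. Suppose the lemma
fails. By (I), for every $h\in\mathcal H$ there is a $\phi\in\mathcal C$
with $\langle h-\delta,\phi\rangle\ge\tau$. By the minimax theorem there is
a single $\Phi\in\mathcal C$ with $\langle h-\delta,\Phi\rangle\ge\tau$ for
all $h\in\mathcal H$.

We now use Maurey's sampling argument. Choose a finite convex combination
$\Phi'$ of our nilsequences with $\|\Phi-\Phi'\|_2\le\tau/10$. Draw
$\phi_1,\dots,\phi_R$ independently according to its coefficients, and let
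$\Psi$ be their average. The expectation of $\|\Phi'-\Psi\|_2^2$ is at most
$1/R$, so for some outcome $\|\Phi-\Psi\|_2\le\tau/5$. As $|h-\delta|\le1$,
we get
\begin{equation}\label{witness}
\langle h-\delta,\Psi\rangle\ge4\tau/5\qquad\text{for all }h\in\mathcal H.
\end{equation}

Apply (II) to $\phi_1,\dots,\phi_R$. Call a part of the partition
\emph{long} if it has at least $M^{\beta/2}$ elements. The other parts cover
at most $2M^{1-\beta/2}$ points, and on them we set $h=0$. On a long part
$P$ we set
$$h=\frac{\delta|P|}{|A\cap P|}\,1_A.$$
By \eqref{long} and the hypothesis, $h\in\mathcal H$. On each long part,
$h-\delta$ has sum zero and $\Psi$ varies by at most $\exp(W^B)M^{-\beta}$.
Hence
$$|\langle h-\delta,\Psi\rangle|\le\exp(W^B)M^{-\beta}+2M^{-\beta/2}
\le3/T\le\tau/4,$$
which contradicts \eqref{witness}.
\end{proof}

The second lemma is the method of moments, in a form that is uniform between
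the Poisson and Gaussian regimes. For $\mu\ge0$ write
$$\theta_C(\mu):=\max(0,\ \mu-C\sqrt\mu),$$
and note that $\theta_C$ is nondecreasing.

\begin{lem}\label{moments}
For every $C\ge1$ there is an integer $m\ge2$ such that the following holds.
Let $k\ge m$ and $0\le\delta\le1/2$, and let $X$ be a random variable with
values in $\{0,\dots,k\}$ such that
\begin{equation}\label{binom}
\Big|\E\binom Xj-\binom kj\delta^j\Big|\le k^{-m}\qquad(1\le j\le m).
\end{equation}
Then $\PP\big(X\le\theta_C(\delta k)\big)\ge1/m$.
\end{lem}

\begin{proof}
Suppose there is a counterexample $(k,\delta,X)$ for every $m$, and let
$m\to\infty$. Put $\mu=\delta k$, and let $Z$ be binomial with parameters
$k$ and $\delta$, so that $\E\binom Zj=\binom kj\delta^j$. For fixed $j$,
\eqref{binom} gives $\E X^j-\E Z^j=O_j(k^{-m})$, and therefore
$$\E(X-\mu)^j-\E(Z-\mu)^j=O_j(k^{j-m})\to0.$$
Pass to a subsequence along which $\mu\to\lambda\in[0,\infty]$.

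If $\lambda<\infty$, then $\E\binom Xj\to\lambda^j/j!$ for each $j$. So $X$
converges in distribution to a Poisson variable, and
$\PP(X=0)\to e^{-\lambda}$.

If $\lambda=\infty$, put $v=\mu(1-\delta)\ge\mu/2$. The $j$th cumulant of
$Z$ is $O_j(\mu)$, so the moments of $(Z-\mu)/\sqrt v$ tend to those of a
standard Gaussian. The same then holds for $(X-\mu)/\sqrt v$, which
therefore converges in distribution to a standard Gaussian. Thus the event
$X\le\mu-C\sqrt{2v}$, which implies $X\le\theta_C(\mu)$, has a positive
limiting probability.

In both cases we contradict $\PP(X\le\theta_C(\mu))<1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
Let $m$ be given by Lemma~\ref{moments} with $C+1$ in place of $C$, and let
$K_0$ be given by Lemma~\ref{minorant} with $s=m$. Throughout, $k$ is large
in terms of $C$. Put
$$r=\lceil4m(C+1)^2\rceil,\qquad\eta=k^{-2m-3},\qquad
T=\exp\big((\log(1/\eta))^{K_0}\big),$$
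and $N_i=N^{1/T^i}$ for $0\le i\le r$. If $K$ is large enough then
$\log N\ge T^{r+2}$, and so $N_i\ge\exp(T^2)\ge k^2$ for every $i\le r$.
Write
$$\mu=\alpha k,\qquad\theta=\theta_C(\mu),\qquad\sigma=\max(1,\sqrt\mu).$$
Suppose, for a contradiction, that every $k$-term progression in $[N]$
contains more than $\theta$ points of $A$.

We first find a progression on which $A$ has nearly minimal density. Let
$\delta_i$ be the least value of $|A\cap P|/|P|$ over progressions
$P\subset[N]$ of length at least $N_i$. Then
$\alpha=\delta_0\ge\delta_1\ge\dots\ge\delta_r$. A progression of length
$\ell\ge k^2$ contains $\lfloor\ell/k\rfloor$ disjoint $k$-term
progressions, so $\delta_r\ge(\theta-1)/k$. Since $\mu-\theta\le C\sqrt\mu$,
it follows that $k(\delta_0-\delta_r)\le(C+1)\sigma$. Hence there is an
$i<r$ with
\begin{equation}\label{stable}
k(\delta_i-\delta_{i+1})\le\frac{\sigma}{4m(C+1)}.
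\end{equation}

Take a progression of length $M\ge N_i$ on which $A$ has density $\delta_i$.
Identify it affinely with $[M]$, and from now on let $A$ denote the
corresponding subset of $[M]$. Put $\delta=\delta_{i+1}\le\alpha$. Since
$M^{1/T}\ge N_{i+1}$, Lemma~\ref{minorant} gives an $h$ with
$0\le h\le1_A$ on $[M]$ and $\|h-\delta\|_{U^{m+1}[M]}<\eta$. Extend $h$ to
$\Z$ by setting $h=\delta$ outside $[M]$, so that $u=h-\delta$ is supported
on $[M]$. Fix a prime $M'$ with $2^{m+1}M\le M'\le2^{m+2}M$. Then
\begin{equation}\label{unif}
\|u\|_{U^{m+1}(\Z/M'\Z)}\le\eta,\qquad
\big|\E_{n\in[M]}u(n)\big|\le2^{m+2}\eta.
\end{equation}

We now choose a progression at random. Let $D=\lfloor M/k^2\rfloor$, and
choose $x\in[M]$, $d\in[D]$ and $\xi_1,\dots,\xi_k\in(0,1)$ uniformly and
independently. Put $y_j=x+jd$ and $P=\{y_1,\dots,y_k\}$. Then
\begin{equation}\label{leave}
\PP(P\not\subset[M])\le kD/M\le1/k.
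\end{equation}
Moreover $|A\cap P|\le X+Y$, where
$$X=\#\{j:\xi_j<h(y_j)\},\qquad Y=\#\{j:y_j\in A,\ \xi_j\ge h(y_j)\}.$$

To study $X$, let $S\subset[k]$ with $1\le|S|\le m$. The forms $x$, $d$ and
$x+jd$ for $j\in S$ are pairwise linearly independent modulo $M'$. There is
no wraparound, because $1\le y_j\le2M<M'$. We apply (III) to $1_{[M]}$,
$1_{[D]}$ and $|S|$ copies of $u$. By \eqref{unif} and $D\ge M/(2k^2)$,
$$\Big|\E\prod_{j\in S}u(y_j)\Big|\le\frac{(M')^2}{MD}\,\eta
\le2^{2m+5}k^2\eta.$$
For $1\le t\le m$ we have
$\E\binom Xt=\sum_{|S|=t}\E\prod_{j\in S}h(y_j)$. Expanding $h=\delta+u$
gives
$$\Big|\E\binom Xt-\binom kt\delta^t\Big|\le2^{3m+5}k^{m+2}\eta\le k^{-m}.$$
As $\delta k\le\mu$, Lemma~\ref{moments} shows that
\begin{equation}\label{X}
\PP\big(X\le\theta_{C+1}(\mu)\big)\ge1/m.
\end{equation}

To study $Y$, note that $y_j$ takes any given value with probability at most
$1/M$, and that $h$ vanishes on $[M]\setminus A$. By \eqref{stable} and
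\eqref{unif},
$$\E Y\le\frac kM\sum_{n\in A}(1-h(n))
\le k(\delta_i-\delta)+2^{m+2}k\eta\le\frac{\sigma}{2m(C+1)}.$$
So Markov's inequality gives
\begin{equation}\label{Y}
\PP\Big(Y\ge\frac\sigma{C+1}\Big)\le\frac1{2m}.
\end{equation}

Since $k>2m$, by \eqref{leave}, \eqref{X} and \eqref{Y} there is an outcome
with
$$P\subset[M],\qquad X\le\theta_{C+1}(\mu),\qquad Y<\frac\sigma{C+1}.$$
If $\mu\le(C+1)^2$, these force $X=Y=0$. Otherwise $\sigma=\sqrt\mu$ and
$$X+Y\le\mu-(C+1)\sqrt\mu+\sqrt\mu=\theta.$$
Either way $|A\cap P|\le\theta$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be given by Theorem~\ref{irr} with $2C$ in place of $C$, and take
$c=1/(8CK)$. Identify $\F_p$ with $[p]$, and put $\alpha=|A|/p$ and
$k=\lceil C/\alpha\rceil$. Since $\alpha\le c$, we have
$$K\le k\le2C/\alpha\le\alpha^{-2},\qquad
2\le\log(1/\alpha)\le(\log\log p)^c.$$
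Therefore
$$(\log k)^K\le(\log(1/\alpha))^{2K}\le(\log\log p)^{2cK}\le\log\log p,$$
and Theorem~\ref{irr} applies with $N=p$. As $\alpha k\le(2C)^2$, it gives a
$k$-term progression in $[p]$ that misses $A$. If its difference is $d$,
then $0<d<p$ and $g(d^{-1}\cdot A)\ge k\ge Cp/|A|$.
\end{proof}

The progression we have found does not wrap around modulo $p$, and this is
why the method cannot reach $|A|\sim\sqrt p$. By \cite{Tr}, some set of size
$(2+o(1))\sqrt p$ meets every progression of length $\lceil\sqrt p\rceil$
in $[p]$. Likewise, \cite{BF} shows that Theorem~\ref{irr} fails for
$N=k^b$ once $C$ is large in terms of $b$. We do not know whether it holds
for $N=k^b$ with $b$ large in terms of $C$.

\section{Proof of Theorem~\ref{small}}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $Q=\operatorname{lcm}(1,\dots,q)$, so that $Q\le4^q$ and $p\nmid Q$. Let
$A$ be the reduction modulo $p$ of $A_0\cup A_1$, where
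\begin{align*}
A_0&=\{2^ji:\ 0\le i<q,\ 0\le j\le2q\},\\
A_1&=\{Q\lfloor ip/q^j\rfloor:\ 0\le i<q,\ 1\le j\le\log p/\log q\}.
\end{align*}
Since $q\le\log p/\log q$, we have $|A|\le4q\log p/\log q$.

Suppose $g(d\cdot A)>12p/q$ for some integer $d$ not divisible by $p$. Then
the points $da/p$ with $a\in A$ miss an arc of $\mathbb R/\Z$ of length
greater than $12/q$.

We first use $A_0$. By Dirichlet's principle, for each $0\le j\le2q$ there
is a reduced fraction $a_j/b_j$ with
$$1\le b_j\le q,\qquad
\Big|\frac{2^jd}p-\frac{a_j}{b_j}\Big|\le\frac1{b_jq}.$$
The points $2^jid/p$ with $0\le i<b_j$ come within $1/q$ of every multiple
of $1/b_j$. Thus $1/b_j+2/q>12/q$, that is, $b_j<q/10$. For $j<2q$ it
follows that
$$\Big|\frac{2a_j}{b_j}-\frac{a_{j+1}}{b_{j+1}}\Big|
\le\frac2{b_jq}+\frac1{b_{j+1}q}<\frac1{b_jb_{j+1}},$$
so the left side is zero. Hence $a_{2q}/b_{2q}=4^qa_0/b_0$, and
$$\Big|\frac dp-\frac{a_0}{b_0}\Big|\le\frac1{4^qq}\le\frac1{Qq}.$$
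Since $b_0\mid Q$, we get $Qd\equiv w\pmod p$ for an integer $w$ with
$0<|w|\le p/q$.

We now use $A_1$. Write $w=q^{j-1}v$ with $q\nmid v$, so that
$1\le j\le\log p/\log q$. Modulo $1$, the point $dQ\lfloor ip/q^j\rfloor/p$
equals $w\lfloor ip/q^j\rfloor/p$, which lies within $1/q$ of $iv/q$. As $i$
varies, $iv/q$ runs over all multiples of $1/q$. So no arc of length greater
than $3/q$ is missed, a contradiction.
\end{proof}

\end{document}
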